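\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\cone}{cone}
\def\GG{{\mathbb G}}
\def\KK{{\mathbb K}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\AA{{\mathbb A}}
\def\OOO{\mathcal{O}}
\def\VVV{\mathcal{V}}

\begin{document}
\title[Equivariant embeddings in corank two]{Equivariant embeddings of commutative linear algebraic groups of corank two}
\author{Claude}
\date{Autonomous unpublished manuscript}
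\maketitle

\begin{abstract}
Let $\KK$ be an algebraically closed field of any characteristic and $\GG$ be the product of a torus and a connected unipotent group of dimension $s$, for instance $\GG=(\GG_m)^r\times(\GG_a)^s$. For $s\le2$ we classify all normal equivariant embeddings of $\GG$ by fans of polyhedral cones and describe their orbits. This extends the theorem of Arzhantsev and Kotenkova, which treats $s=1$ in characteristic zero. The bound is sharp: the number of projective embeddings with prescribed boundary valuations is always finite if and only if $s\le2$. For arbitrary $s$ we determine which complete embeddings are toric.
\end{abstract}

\section{Introduction}

We work over an algebraically closed field $\KK$ of arbitrary characteristic. A connected commutative linear algebraic group splits as $\GG=T\times U$, where $T\cong(\GG_m)^r$ is a torus and $U$ is a connected unipotent group. In characteristic zero one has $U\cong(\GG_a)^s$. As in~\cite{AK}, the numbers $r$ and $s=\dim U$ are called the {\itshape rank} and the {\itshape corank} of $\GG$. Commutativity of $U$ is never used below, so $\GG$ may be any connected nilpotent linear algebraic group.

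By an {\itshape embedding} of $\GG$ we mean a normal $\GG$-variety that contains $\GG$, with the action by left translations, as an open subset. It need not be complete or quasi-projective. Two embeddings are {\itshape isomorphic} if the identity map of $\GG$ extends to an isomorphism between them.

Embeddings in corank zero are toric varieties, and they are classified by fans. In corank one and characteristic zero, Arzhantsev and Kotenkova~\cite[Theorem~2]{AK} proved that every embedding is toric, with the action given by a Demazure root. In corank two there are non-toric embeddings already for $(\GG_a)^2$, see~\cite{DL}, and the classifications known to us concern special varieties. Among them are projective spaces and Hirzebruch surfaces~\cite{HT1}, del Pezzo surfaces~\cite{DL}, surfaces of Picard number one~\cite{Mo}, and monoid structures on $\AA^3$~\cite{ABZ}. Toric embeddings of vector groups are studied in~\cite{AR}.

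Here we classify all embeddings in corank two, for every rank and in every characteristic. Take a smooth projective embedding $Y$ of $U$ whose boundary curves $E_i$, $i\in I$, have simple normal crossings. Let $N$ be the lattice of one-parameter subgroups of $T$. In the space $N_\QQ\oplus\bigoplus_{i\in I}\QQ p_i$ consider the vectors and the subset
$$
\kappa_i=-\sum_{j}(E_i\cdot E_j)\,p_j,\qquad
\Omega=N_\QQ+\bigcup_{E_i\cap E_j\ne\emptyset}\cone(p_i,p_j).
$$
A {\itshape fan over} $Y$ consists of strictly convex cones generated by some of the $\kappa_i$ and by vectors $n+cp_i$ with $n\in N_\QQ$, $c\ge0$. The relative interiors of the cones must meet $\Omega$ and must not overlap on $\Omega$; see Section~\ref{sec4} for the full definition. Our main result (Theorem~\ref{tmain}) says that embeddings of $\GG$ correspond bijectively to such fans, taken up to an explicit rule for blowing up $Y$. In characteristic zero the surfaces $Y$ are produced by an elementary recursion (Proposition~\ref{plabels}). In corank one we have $Y=\PP^1$, and the theorem of~\cite{AK} follows in all characteristics (Corollary~\ref{cone}).

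One would like to have such a classification in every corank. This is impossible. Our fans leave only finitely many projective embeddings with given boundary valuations, and Theorem~\ref{tsharp} shows that this finiteness fails for {\itshape every} group of corank at least three. We do not classify the embeddings of these groups. However, Theorem~\ref{ttoric} tells, in any corank, exactly which complete embeddings are toric.

The shape of the classification and the use of invariant valuations come from the theory of Luna and Vust~\cite{LV}, \cite{Kn}, \cite{Ti}. Pezzini~\cite{Pe} extended its spherical case to non-reductive groups whose Levi subgroup acts spherically, a condition that fails for $\GG$ when $s>0$. As $T$-varieties, our embeddings also have the general description by divisorial fans~\cite{AH}, \cite{AHS}, which involves semiampleness and gluing conditions on an auxiliary variety. In our setting only convex geometry remains, and the geometric reason is a theorem of Harbourne~\cite{Ha} on anticanonical surfaces. The proof of Theorem~\ref{tsharp} adapts an example of Hassett and Tschinkel~\cite[Example~1.8]{HT2}.

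Section~\ref{sec2} collects preliminaries on invariant valuations, and Section~\ref{sec3} deals with the varieties $Y$. In Section~\ref{sec4} we construct the embedding associated with a fan, and in Section~\ref{sec5} we find its orbits. Projective embeddings are treated in Section~\ref{sec6}. The main theorem is deduced from this case in Section~\ref{sec7}, where we also describe affine embeddings and give examples. Section~\ref{sec8} is devoted to higher corank.

\section{Invariant valuations}\label{sec2}

In this section the corank is arbitrary. Let $M=\Hom(N,\ZZ)$ be the character lattice of $T$. As a variety $U$ is $\AA^s$, and $\KK[\GG]=\bigoplus_{m\in M}\KK[U]\chi^m$. A rational function is {\itshape homogeneous} if it equals $g\chi^m$ with $g\in\KK(U)^\times$. Since $U$ is unipotent, each non-zero $U$-submodule of $\KK[U]$ contains $1$, and each non-zero $\GG$-submodule of $\KK[\GG]$ contains some $\chi^m$.

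Let $X$ be an embedding. The variety $\GG$ is affine and factorial. So $X\setminus\GG$ is a union of prime divisors, and they generate the divisor class group. We call them {\itshape boundary divisors}, and their orders of vanishing {\itshape boundary valuations}. By Sumihiro's theorems~\cite{Su}, $X$ is an open subset of a complete embedding, and $X$ is covered by finitely many $\GG$-stable open subsets, each of which is open in a projective embedding.

We identify an embedding with the set of its local rings in $\KK(\GG)$. Then isomorphic embeddings are equal, and inclusions and unions of embeddings make sense, although a union may be non-separated.

Let $\VVV$ be the set of $\GG$-invariant valuations $\KK(\GG)^\times\to\QQ$ that vanish on $\KK^\times$, the trivial valuation included. If $w\in\VVV$ has a center on $X$, we write $\OOO_{X,w}$ for the local ring of this center. The next two lemmas are standard, cf.~\cite{LV}, \cite{Ti}.

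\begin{lemma}\label{lval}
$(1)$ Elements $w\in\VVV$ correspond to pairs $(n,v)$, where $n\in N_\QQ$ and $v$ is a $U$-invariant valuation of $\KK(U)$, by the rule
$$
w\Bigl(\sum g_m\chi^m\Bigr)=\min_{g_m\ne0}\bigl(\langle n,m\rangle+v(g_m)\bigr).
$$

$(2)$ On a $\GG$-variety containing $\GG$ as an open orbit, the centers of valuations from $\VVV$ are exactly the irreducible closed $\GG$-stable subsets.
\end{lemma}

\begin{proof}
The rule defines an invariant valuation. Conversely, the homogeneous components of $f\in\KK[\GG]$ are linear combinations of $T$-translates of $f$, so their values under $w\in\VVV$ are at least $w(f)$. This gives~(1). Centers of invariant valuations are stable. A proper irreducible closed stable subset is dominated by a prime divisor on its normalized blow-up, and this divisor is stable because $\GG$ is connected.
\end{proof}

\begin{lemma}\label{lglue}
Let $X$ and $X'$ be embeddings.

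$(1)$ Suppose that each $w\in\VVV$ with a center on $X$ has a center on $X'$ and $\OOO_{X',w}\subseteq\OOO_{X,w}$. Then the identity of $\GG$ extends to a morphism $X\to X'$. If all these inclusions are equalities, then $X\subseteq X'$.

$(2)$ If $\OOO_{X,w}=\OOO_{X',w}$ whenever $w\in\VVV$ has centers on both varieties, then $X\cup X'$ is separated.
\end{lemma}

\begin{proof}
The locus where $X\dashrightarrow X'$ is not defined, or is not a local isomorphism, is closed and stable. By Lemma~\ref{lval} any of its components is a center, and (1) follows. For~(2), let $\Gamma$ be the closure of the diagonal copy of $\GG$ in $X\times X'$. The diagonal copy of $X\cap X'$ is open and stable in $\Gamma$. A component of its complement would be the center of some $w\in\VVV$ with $\OOO_{X,w}\ne\OOO_{X',w}$.
\end{proof}

\section{Embeddings of the unipotent part}\label{sec3}

In Sections~\ref{sec3}--\ref{sec7} we assume that $s\in\{1,2\}$. A {\itshape base} is a smooth projective embedding $Y$ of $U$ whose boundary $\bigcup_{i\in I}E_i$ has simple normal crossings. Let $v_i$ be the valuation of the prime divisor $E_i$. A valuation $w=(n,v)\in\VVV$ is {\itshape visible} on $Y$ if $v=cv_i$ for some $i$ and some $c\ge0$. For $s=1$ the only base is $\PP^1$. For $s=2$, successive blow-ups of $U$-fixed points turn $Y$ into other bases, which we call {\itshape refinements} of $Y$. We also regard $Y$ as a refinement of itself.

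\begin{lemma}\label{lbase}
Bases exist, and any two bases have a common refinement. Given a base and finitely many embeddings of $\GG$, there is a refinement on which all their boundary valuations are visible.
\end{lemma}

\begin{proof}
Let $s=2$. A finite $U$-stable set consists of fixed points. This applies to the singular points of a projective embedding, to the points where the boundary fails to have simple normal crossings, and to the indeterminacy points of an equivariant birational map. So the usual resolution procedures for surfaces are equivariant, which gives the first sentence. The restriction of a divisorial valuation to $\KK(U)$ is trivial or proportional to a divisorial valuation. The latter becomes a curve after finitely many blow-ups of its centers, and these centers are fixed points.
\end{proof}

Fix a base $Y$ and put $P=\bigoplus_{i\in I}\ZZ E_i$. This group maps isomorphically onto the Picard group of $Y$. For $D\in P$ we regard $H^0(D)$ as a $U$-submodule of $\KK[U]$. If it is non-zero, then it contains $1$, and so $D\ge0$. For $g\in\KK(U)^\times$ put
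$$
D_g=-\sum_iv_i(g)E_i,\qquad C_g=\dv(g)+D_g.
$$
If $g\in\KK[U]$, then $C_g$ is the closure of the zero divisor of $g$ on $U$.

Define $\kappa_i\colon P\to\ZZ$ by $\kappa_i(D)=D\cdot E_i$ if $s=2$, and by $\kappa_i(D)=\deg D$ if $s=1$. These functions are called {\itshape colors}. They form a basis of $\Hom(P,\ZZ)$, because the intersection form of a smooth projective rational surface is unimodular. Every effective divisor is equivalent to an effective element of $P$. Hence $D\in P$ is nef if and only if $\kappa_i(D)\ge0$ for all~$i$.

\begin{lemma}\label{lfree}
The divisor $D_g$ is nef for each non-zero $g\in\KK[U]$. Every nef divisor $D\in P$ is base point free, and in particular effective.
\end{lemma}

\begin{proof}
The first claim holds since $D_g\sim C_g$ and $C_g$ has no boundary components. The second one is clear for $\PP^1$, so let $s=2$. Let $\xi_1,\xi_2$ be the vector fields given by a basis of $\Lie U$. The divisor of $\xi_1\wedge\xi_2$ is an anticanonical divisor $\sum a_iE_i$. We claim that $a_i\ge2$; in characteristic zero this is known from~\cite{HT1}.

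Take local coordinates $t,z$ at a general point $q$ of $E_i=\{t=0\}$. The fields are tangent to $E_i$, so $\xi_k=\alpha_kt\partial_t+\beta_k\partial_z$ with regular $\alpha_k,\beta_k$, and $a_i\ge1$. If $a_i=1$, then $\alpha_1\beta_2-\alpha_2\beta_1$ does not vanish at $q$, and some element of $\Lie U$ has $\alpha(q)=1$, $\beta(q)=0$. It lies in the Lie algebra of the scheme-theoretic stabilizer of $q$ and acts non-trivially on the normal line to $E_i$ at $q$. This is impossible, as a unipotent group scheme has no non-trivial characters.

Thus $-K_Y\cdot D\ge2$ for each nef $D\ne0$. By~\cite[Theorem~III.1(a)]{Ha}, valid in all characteristics, a nef divisor with this property on a smooth projective rational surface with effective $-K_Y$ is base point free.
\end{proof}

Put $\Lambda=M\oplus P$. Its dual space is $\Lambda^*_\QQ=N_\QQ\oplus\bigoplus_i\QQ p_i$, where $\langle p_i,E_j\rangle=-\delta_{ij}$. We view the colors as elements of $\Lambda^*_\QQ$ vanishing on $M$. For $s=2$ they are given by the formula in the Introduction, and for $s=1$ the only color is $-p$.

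For a divisor $D$ on $Y$, let $v(D)$ be the value of $v$ on a local equation of $D$ at the center of $v$. For $w=(n,v)\in\VVV$ and a homogeneous function $g\chi^m$ we set
$$
\rho(w)=n+\sum_iv(E_i)p_i\in\Lambda^*_\QQ,\qquad \lambda(g\chi^m)=(m,D_g)\in\Lambda.
$$
Then
\begin{equation}\label{eval}
w(g\chi^m)=\langle\rho(w),\lambda(g\chi^m)\rangle+v(C_g).
\end{equation}
The last term vanishes if $w$ is visible. The map $\rho$ identifies visible valuations with the vectors $n+cp_i$, $c\ge0$, which we call visible too. The image of $\rho$ is
$$
\Omega=N_\QQ+\bigcup_{E_i\cap E_j\ne\emptyset}\cone(p_i,p_j),
$$
where $i=j$ is allowed. Indeed, the nodes of the boundary are fixed, so the monomial valuations with respect to the two branches at a node are invariant.

We say that a non-zero $g\in\KK[U]$ is {\itshape general for} $w$ if $v(C_g)=0$, i.e.\ $C_g$ does not contain the center of $v$. Lemma~\ref{lfree} shows that for nef $D$ a general element $g\in H^0(D)$ has $D_g=D$ and is general for any prescribed finite set of valuations.

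In characteristic zero the bases can be listed. Let $(\GG_a)^2$ act on $\PP^2$ by translations, and give the line at infinity the label $1$. When a boundary point is blown up, give the new curve the label $c_i-1$ if the point lies on a single curve with label $c_i$, and the label $c_i+c_j$ if it lies on two curves with labels $c_i,c_j$. Let $E_i^\circ$ be the curve $E_i$ with the nodes removed.

\begin{proposition}\label{plabels}
In characteristic zero, the refinements of $\PP^2$ are exactly the surfaces obtained by blow-ups of boundary points for which all labels stay non-negative. The set $E_i^\circ$ is pointwise fixed if $c_i>0$ and is a single orbit if $c_i=0$.
\end{proposition}

\begin{proof}
It suffices to prove the second claim for a refinement; the first one then follows by induction. Let $a_i$ be the order of the pole of $\omega=dx\wedge dy$ along $E_i$, and $b_i>0$ be that of a general linear form in $x,y$. The numbers $a_i-b_i-1$ obey the same recursion as the labels, so they equal $c_i$. Take local coordinates $t,z$ at $q\in E_i^\circ$ with $E_i=\{t=0\}$. Each linear form is $\ell=t^{-b_i}\phi$ with $\phi$ regular at $q$, and $\phi(q)\ne0$ for general $\ell$. The elements $\xi\in\Lie U$ are the solutions of the equations $\iota_\xi\omega=d\ell$. Up to a unit,
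$$
\xi=t^{c_i}\bigl(t\phi_z\,\partial_t+(b_i\phi-t\phi_t)\,\partial_z\bigr).
$$
Hence $c_i\ge0$, and $q$ is fixed if and only if $c_i>0$.
\end{proof}

\section{Cones and fans}\label{sec4}

We keep the base $Y$. A cone $\sigma\subseteq\Lambda^*_\QQ$ is {\itshape admissible} if it is strictly convex and is generated by finitely many visible vectors and some colors. It is {\itshape relevant} if its relative interior $\sigma^\circ$ meets $\Omega$. Faces of admissible cones are admissible. We write $\sigma^\vee$ for the dual cone and put $F(\sigma)=\{i\in I\mid\kappa_i\in\sigma\}$.

\begin{lemma}\label{lcol}
If $\sigma$ is generated by visible vectors and by the colors $\kappa_i$, $i\in F$, then $F(\sigma)=F$. No color lies in $\Omega$.
\end{lemma}

\begin{proof}
Define $L_k\in P$ by $\kappa_i(L_k)=\delta_{ik}$. This divisor is nef, hence effective. So $(0,L_k)$ is non-positive on $\Omega$ and on all colors except $\kappa_k$, where it is positive.
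\end{proof}

\begin{lemma}\label{lfg}
Let $w_1,\dots,w_l$ be visible valuations and $a_1,\dots,a_l\in\QQ$. Then the graded algebra
$$
R=\bigoplus_{d\ge0}R_d,\qquad R_d=\{f\in\KK[\GG]\mid w_j(f)\ge-da_j\ \text{for all }j\},
$$
is a finitely generated normal domain with a rational action of $\GG$.
\end{lemma}

\begin{proof}
The algebra $R$ is the intersection of $\KK[\GG][t]$ with the rings of the valuations $\sum f_dt^d\mapsto\min(w_j(f_d)+da_j)$. So it is normal and $\GG$-stable. By \eqref{eval} and Lemma~\ref{lfree}, it is the sum of the spaces $H^0(D)\chi^mt^d$ over all $(d,m,D)\in\ZZ_{\ge0}\times\Lambda$ such that $D$ is nef and $\langle\rho(w_j),(m,D)\rangle\ge-da_j$ for all $j$. By Gordan's lemma these triples form a monoid with finitely many generators $(d_\nu,m_\nu,D_\nu)$. Thus $R$ is a quotient of $\bigoplus_{k_\nu\ge0}H^0(\sum k_\nu D_\nu)$. The $D_\nu$ are base point free, so the last algebra is finitely generated by Zariski's theorem~\cite{Za}, \cite{Og}.
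\end{proof}

Let $\sigma$ be an admissible cone generated by colors and by non-zero visible vectors $\rho(w_1),\dots,\rho(w_l)$. Choose $L\in P$ {\itshape supporting} $\sigma$, which means that $\kappa_i(L)=0$ for $i\in F(\sigma)$ and $\kappa_i(L)>0$ for the other $i$. Form the algebra $R$ with $a_j=-\langle\rho(w_j),(0,L)\rangle$. Then $H^0(L)\subseteq R_1$. Each $h\in H^0(L)$ with $D_h=L$ defines an affine chart of $\proj R$ with the coordinate algebra
$$
A(\sigma,h)=\{f\in\KK[\GG][h^{-1}]\mid w_j(f)\ge0\ \text{for all }j\}.
$$
Let $X_\sigma$ be the union of these charts. It is a normal $\GG$-variety.

The algebra $A(\sigma,h)$ is $M$-graded. A homogeneous element $f=g\chi^m/h^d$ of $\KK[\GG][h^{-1}]$ has $\langle\kappa_i,\lambda(f)\rangle=\kappa_i(D_g)\ge0$ for $i\in F(\sigma)$. Therefore
\begin{equation}\label{emem}
f\in A(\sigma,h)\iff\lambda(f)\in\sigma^\vee.
\end{equation}
In particular, $A(\sigma,h)$ does not depend on the generators of $\sigma$. If $h$ is general for $w=(n,v)$, then \eqref{eval} gives
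\begin{equation}\label{eineq}
w(f)=\langle\rho(w),\lambda(f)\rangle+v(C_g)\ge\langle\rho(w),\lambda(f)\rangle.
\end{equation}
Conversely, let $\mu=(m,D)\in\sigma^\vee\cap\Lambda$. The divisor $D+dL$ is nef for large $d$. A general $g\in H^0(D+dL)$ yields an element
\begin{equation}\label{efmu}
f_\mu=g\chi^m/h^d\in A(\sigma,h)\quad\text{with}\quad\lambda(f_\mu)=\mu,\quad w(f_\mu)=\langle\rho(w),\mu\rangle.
\end{equation}

For $\mu$ in the interior of $\sigma^\vee$ all $w_j(f_\mu)$ are positive, and so $A(\sigma,h)[f_\mu^{-1}]=\KK[\GG][(gh)^{-1}]$. Thus $X_\sigma$ contains a non-empty open subset of $\GG$, and hence all of $\GG$. We conclude that $X_\sigma$ is an embedding. Let us abbreviate $\OOO_{X_\sigma,w}$ to $\OOO_{\sigma,w}$.

\begin{proposition}\label{ploc}
Let $\sigma$ be an admissible cone and $w\in\VVV$.
\begin{itemize}
\item[(1)] The valuation $w$ has a center on $X_\sigma$ if and only if $\rho(w)\in\sigma$.
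\item[(2)] If $\tau\subseteq\sigma$ is admissible and $\rho(w)\in\tau$, then $\OOO_{\sigma,w}\subseteq\OOO_{\tau,w}$. Equality holds if $\tau$ is a face of $\sigma$.
\item[(3)] If $\rho(w)\in\sigma^\circ$, then $\sigma^\vee\cap\Lambda=\{\lambda(f)\mid f\in\OOO_{\sigma,w}\text{ is homogeneous}\}$.
\item[(4)] If $\rho(w)\in\sigma^\circ$ and $w'$ is visible with $\rho(w')\in\sigma$, then the center of $w'$ on $X_\sigma$ contains the center of $w$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) If the center exists, it meets the chart of a general $h\in H^0(L)$. Then $w\ge0$ on $A(\sigma,h)$, and $\rho(w)\in\sigma$ by~\eqref{efmu}. Conversely, if $\rho(w)\in\sigma$ and $h$ is general for $w$, then $w\ge0$ on $A(\sigma,h)$ by \eqref{emem} and~\eqref{eineq}. In this case $\OOO_{\sigma,w}$ is the localization of $A(\sigma,h)$ at the homogeneous prime ideal $\{w>0\}$. In the rest of the proof all polynomials $h,h',g$ that we choose are general for $w$.

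(2) Let $L'$ support $\tau$ and let $D_{h'}=L'$. As $F(\tau)\subseteq F(\sigma)$, the divisor $kL'-L$ is nef for large $k$. Choose $g$ with $D_g=kL'-L$ and put $b=gh/(h')^k$. Then $\lambda(b)=0$, $w(b)=0$ and $b\in A(\tau,h')$. For a homogeneous $f\in A(\sigma,h)$ and large $e$, the function $b^ef$ lies in $\KK[\GG][(h')^{-1}]$, hence in $A(\tau,h')$ by~\eqref{emem}. This proves the inclusion.

Now let $\tau=\sigma\cap\mu^\perp$ with $\mu=(m,D)\in\sigma^\vee\cap\Lambda$. Then $\kappa_i(D)$ is zero for $i\in F(\tau)$ and positive for $i\in F(\sigma)\setminus F(\tau)$. Replacing $\mu$ by a multiple, we may assume that $D+dL-L'$ is nef for some $d>0$. Choose $g$ with $D_g=D+dL-L'$ and put $b=gh'\chi^m/h^d$. Then $\lambda(b)=\mu$, $w(b)=0$ and $b\in A(\sigma,h)$. For a homogeneous $f\in A(\tau,h')$ and large $e$ we have $b^ef\in\KK[\GG][h^{-1}]$ and $e\mu+\lambda(f)\in\sigma^\vee$. So $b^ef\in A(\sigma,h)$, which gives the opposite inclusion.

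(3) Let $f\in\OOO_{\sigma,w}$ be homogeneous. Its ideal of denominators in $A(\sigma,h)$ is homogeneous, so there is a homogeneous $b\in A(\sigma,h)$ with $w(b)=0$ and $bf\in A(\sigma,h)$. By \eqref{eineq} we have $\langle\rho(w),\lambda(b)\rangle=0$. Since $\rho(w)\in\sigma^\circ$, this forces $\lambda(b)\in\sigma^\perp$. Hence $\lambda(f)\in\sigma^\vee$. The other inclusion is~\eqref{efmu}.

(4) If $f\in A(\sigma,h)$ is homogeneous and $w'(f)>0$, then $\lambda(f)\notin\sigma^\perp$. So $w(f)>0$ by~\eqref{eineq}.
\end{proof}

By (1), (2) and Lemma~\ref{lglue}, the embedding $X_\sigma$ depends only on $\sigma$, and $X_\tau\subseteq X_\sigma$ for each face $\tau$. By Lemma~\ref{lval}, $X_\sigma$ is the union of the $X_\tau$ over its relevant faces.

A {\itshape fan over} $Y$ is a finite non-empty set $\Sigma$ of relevant admissible cones such that

\smallskip
(F1) each relevant face of a cone of $\Sigma$ belongs to $\Sigma$;

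(F2) each point of $\Omega$ lies in the relative interior of at most one cone of $\Sigma$.
\smallskip

\noindent We put $X_\Sigma=\bigcup_{\sigma\in\Sigma}X_\sigma$.

\begin{proposition}\label{pfan}
Let $\Sigma$ and $\Sigma'$ be fans over $Y$.
\begin{itemize}
\item[(1)] $X_\Sigma$ is an embedding, and $X_\Sigma=X_{\Sigma'}$ only if $\Sigma=\Sigma'$.
\item[(2)] The identity of $\GG$ extends to a morphism $X_\Sigma\to X_{\Sigma'}$ if and only if each cone of $\Sigma$ lies in a cone of $\Sigma'$.
\item[(3)] $X_\Sigma$ is complete if and only if the cones of $\Sigma$ cover $\Omega$.
\item[(4)] The boundary valuations of $X_\Sigma$ are visible, and $\rho$ puts them in bijection with the one-dimensional cones of $\Sigma$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $w$ have centers on $X_{\sigma_1}$ and $X_{\sigma_2}$, where $\sigma_1,\sigma_2\in\Sigma$. By (F1) and (F2), the faces of $\sigma_1$ and $\sigma_2$ containing $\rho(w)$ in their relative interiors coincide. So the two local rings are equal, and $X_\Sigma$ is separated by Lemma~\ref{lglue}. Proposition~\ref{ploc}(3) recovers the cones of $\Sigma$ from the rings $\OOO_{X_\Sigma,w}$. This proves~(1).

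In (2), sufficiency follows from Proposition~\ref{ploc}(2) and Lemma~\ref{lglue}. For necessity, take $\sigma\in\Sigma$ and $w$ with $\rho(w)\in\sigma^\circ$. Then $w$ has a center on $X_{\Sigma'}$, so $\rho(w)$ lies in the relative interior of some $\sigma'\in\Sigma'$, and $\OOO_{\sigma',w}\subseteq\OOO_{\sigma,w}$. Proposition~\ref{ploc}(3) gives $\sigma\subseteq\sigma'$.

By Sumihiro's completion and Lemma~\ref{lval}, an embedding is complete if and only if every $w\in\VVV$ has a center on it. This gives~(3).

Let $w$ be a boundary valuation and $\rho(w)\in\sigma^\circ$, $\sigma\in\Sigma$. In the definition of $A(\sigma,h)$ take the $\rho(w_j)$ on extremal rays. A family of discrete valuations defining a normal domain includes the valuations of all its prime divisors. So $w$ is proportional to some $w_j$, and $\sigma$ is a ray. Conversely, a ray $\sigma\in\Sigma$ is spanned by a visible vector by Lemma~\ref{lcol}. Then $X_\sigma\ne\GG$ by Proposition~\ref{ploc}(1), so $X_\sigma$ has a boundary divisor. By the above it is unique.
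\end{proof}

\begin{lemma}\label{lunion}
If an embedding $X$ is a union of finitely many $X_\sigma$ with $\sigma$ admissible, then the relevant faces of these cones form a fan $\Sigma$, and $X=X_\Sigma$.
\end{lemma}

\begin{proof}
Only (F2) needs a proof. If $\rho(w)\in\tau_1^\circ\cap\tau_2^\circ$ with $\tau_1,\tau_2\in\Sigma$, then $\OOO_{\tau_1,w}=\OOO_{X,w}=\OOO_{\tau_2,w}$. So $\tau_1=\tau_2$ by Proposition~\ref{ploc}(3).
\end{proof}

It remains to change the base. Let $Y'$ be a refinement of $Y$, with boundary indexed by $I'\supseteq I$ and with vectors $p'_i,\kappa'_i$. For an admissible cone $\sigma$, replace each generator $n+cp_i$ by $n+cp'_i$ and each generator $\kappa_i$ by $\kappa'_i$, and add all the colors $\kappa_i'$, $i\in I'\setminus I$. Let $\sigma'$ be the resulting cone. The {\itshape lift} of a fan $\Sigma$ to $Y'$ is the set $\Sigma'$ of relevant faces of the cones $\sigma'$, $\sigma\in\Sigma$.

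\begin{lemma}\label{llift}
The lift $\Sigma'$ is a fan over $Y'$, and $X_{\Sigma'}=X_\Sigma$.
\end{lemma}

\begin{proof}
Pull back a lattice point from the interior of $\sigma^\vee$. It is positive on the old generators of $\sigma'$ and zero on the added colors. The colors are linearly independent, so a small perturbation is positive on all generators. Hence $\sigma'$ is admissible. If $L$ supports $\sigma$, then its pull-back supports $\sigma'$ and gives the same charts. So $X_{\sigma'}=X_\sigma$, and Lemma~\ref{lunion} applies.
\end{proof}

\section{The orbit structure}\label{sec5}

For $\sigma\in\Sigma$, let $Z_\sigma$ be the complement in $X_\sigma$ of all $X_\tau$ with $\tau$ a proper face of $\sigma$. The generic point of the center of $w$ lies in $Z_\sigma$ if and only if $\rho(w)\in\sigma^\circ$. Hence the locally closed stable sets $Z_\sigma$ form a partition of $X_\Sigma$. Let $J(\sigma)$ be the set of $i$ such that the $p_i$-coordinate does not vanish identically on $\sigma$. For $J\subseteq I$, let $E_J^\circ\subseteq Y$ be the set of points that lie on $E_i$ exactly for $i\in J$.

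\begin{proposition}\label{porb}
If $\sigma\in\Sigma$ contains a color, then $Z_\sigma$ is a single $\GG$-orbit. Otherwise the projection $\GG\to U$ extends to a morphism $X_\sigma\to Y$, which induces a bijection between the $\GG$-orbits in $Z_\sigma$ and the $U$-orbits in $E^\circ_{J(\sigma)}$.
\end{proposition}

\begin{proof}
Let $w=(n,v)$ with $\rho(w)\in\sigma^\circ$, and let $h$ be general for $w$. By~\eqref{eineq}, a homogeneous element $f=g\chi^m/h^d\in A(\sigma,h)$ vanishes on the center of $w$ if and only if
\begin{equation}\label{ecenter}
\lambda(f)\notin\sigma^\perp\quad\text{or}\quad C_g\text{ contains the center of }v\text{ on }Y.
\end{equation}

Suppose that $F=F(\sigma)$ is non-empty, and put $E_F=\bigcup_{i\in F}E_i$. We claim that the center of $v$ meets $E_F$. This is clear for $s=1$. Let $s=2$ and assume the contrary. Write $\rho(w)=\omega+\sum_{i\in F}e_i\kappa_i$, where $e_i>0$ and $\omega$ is a sum of visible vectors, and put $C=\sum e_iE_i$. Evaluation at $(0,E_k)$, $k\in F$, gives $C\cdot E_k=-\langle\omega,(0,E_k)\rangle\ge0$. So $C$ is nef, and an integral multiple $C'$ has $\dim H^0(C')\ge2$ by Lemma~\ref{lfree}. The center of $v$ contains a fixed point $q$ by Borel's theorem. The sections of $C'$ vanishing at $q$ form a non-zero $U$-submodule, so it contains $1$. But the section $1$ vanishes only on $E_F$. This proves the claim.

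If $\lambda(f)\in\sigma^\perp$, then $\kappa_i(D_g)=0$ for $i\in F$, so $C_g$ is disjoint from $E_F$ and can not contain the center of $v$. Thus \eqref{ecenter} does not depend on $w$. All orbits in $Z_\sigma$ have the same closure, and there is only one.

Now let $F$ be empty. Then $L$ is ample, and the inclusions $H^0(dL)/h^d\subseteq A(\sigma,h)$ define the morphism $X_\sigma\to Y$. For $\rho(w)\in\sigma^\circ$ we have $v(E_i)>0$ exactly for $i\in J=J(\sigma)$, so $Z_\sigma$ maps to $E_J^\circ$. By~\eqref{ecenter}, the center of $w$ is determined by the center of $v$, so the map on orbits is injective. Let $o\subseteq E_J^\circ$ be an orbit. Any point of $\sigma^\circ\cap\Omega$ has the form $\rho(n,v)$ with $v$ centered at $\overline o$: rescale an invariant valuation with this center if $|J|\le1$, and take a monomial valuation if $|J|=2$. So $o$ lies in the image of $Z_\sigma$.
\end{proof}

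In corank one, orbits are therefore in bijection with cones. Over a base as in Proposition~\ref{plabels}, each cone gives one orbit, except that a cone without colors with $J(\sigma)=\{i\}$ and $c_i>0$ gives a family of orbits parametrized by $E_i^\circ$.

\section{The projective case}\label{sec6}

\begin{proposition}\label{pproj}
Let $X$ be a projective embedding whose boundary valuations $w_1,\dots,w_l$ are visible on $Y$. Then $X=X_\Sigma$ for a fan $\Sigma$ over $Y$ whose cones are generated by colors and by some of the $\rho(w_j)$.
\end{proposition}

\begin{proof}
Let $B_j$ be the divisor of $w_j$. There is a very ample divisor $H=\sum a_jB_j$ with all $a_j>0$. Indeed, take any very ample divisor $H_0$ supported on the boundary. For large $d$ the $\GG$-module $H^0(X,dH_0-\sum B_j)$ is non-zero. So it contains some $\chi^m$, and $H=dH_0+\dv(\chi^m)$ works. The spaces $H^0(X,dH)$ are the spaces $R_d$ of Lemma~\ref{lfg}. Consider the polyhedron
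$$
Q=\{\mu\in\Lambda_\QQ\mid\langle\kappa_i,\mu\rangle\ge0\text{ for all }i,\ \ \langle\rho(w_j),\mu\rangle\ge-a_j\text{ for all }j\}.
$$
It has full dimension, because the colors are linearly independent and $a_j>0$. So the inner normal cones of its faces are admissible, and the relevant ones form a fan $\Sigma$.

Let $w\in\VVV$. Choose a section $f_0\in R_1$ that does not vanish on the center of $w$. Then $w(f)\ge d\,w(f_0)$ for all $f\in R_d$. If $\mu=(m,D)\in dQ\cap\Lambda$ and $g\in H^0(D)$ is general, then $g\chi^m\in R_d$ and $w(g\chi^m)=\langle\rho(w),\mu\rangle$. Hence $\rho(w)$ is bounded below on $Q$. Let $Q_w$ be the face where the minimum is attained and $\sigma$ be its normal cone. Then $\rho(w)\in\sigma^\circ$, and $\sigma$ is generated by those $\kappa_i$ and $\rho(w_j)$ whose inequalities are equalities on $Q_w$.

Choose $d>0$ and $(m,L)\in\Lambda$ in the relative interior of $dQ_w$. By Lemma~\ref{lcol}, $L$ supports $\sigma$. Let $h\in H^0(L)$ be general, and let $X'\subseteq X$ be the affine open set where the section $h\chi^m\in R_d$ does not vanish. Then $X'\cap\GG=\{h\ne0\}$. By~\eqref{eval}, $X'$ meets $B_j$ if and only if the $j$-th inequality is an equality on $Q_w$. Since $X'$ is normal, $\KK[X']=A(\sigma,h)$. The valuation $w$ is non-negative on this algebra, so $\OOO_{X,w}=\OOO_{\sigma,w}$. This holds for every $w\in\VVV$, and Lemma~\ref{lglue} gives $X=X_\Sigma$.
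\end{proof}

\section{The general case}\label{sec7}

\begin{theorem}\label{tmain}
Let $\GG=T\times U$ have corank one or two, and let $Y$ be any base. Every embedding of $\GG$ is isomorphic to $X_\Sigma$ for a fan $\Sigma$ over a refinement of $Y$. Two fans over arbitrary bases define isomorphic embeddings if and only if their lifts to a common refinement coincide. Thus $\Sigma\mapsto X_\Sigma$ is a bijection between fans up to lifting and isomorphism classes of embeddings of $\GG$.
\end{theorem}

\begin{proof}
Cover an embedding $X$ by finitely many stable open subsets $X_a$, each open in a projective embedding $\overline X_a$. After a normalized blow-up of $\overline X_a\setminus X_a$ we may assume that this set is a union of boundary divisors. By Lemma~\ref{lbase}, there is a refinement of $Y$ on which the boundary valuations of all $\overline X_a$ are visible. Proposition~\ref{pproj} gives fans $\Sigma_a$ over it with $\overline X_a=X_{\Sigma_a}$.

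Let $B$ be a boundary divisor of $\overline X_a$ with valuation $w_B$, and let $\rho(w)\in\sigma^\circ$, $\sigma\in\Sigma_a$. By Proposition~\ref{ploc}(1),(4), the center of $w$ lies in $B$ if $\rho(w_B)\in\sigma$, while $B$ is disjoint from $X_\sigma$ otherwise. Consequently, $X_a$ is the union of those $X_\sigma$, $\sigma\in\Sigma_a$, for which $\sigma$ contains no $\rho(w_B)$ with $B\subseteq\overline X_a\setminus X_a$. So $X$ is a finite union of varieties $X_\sigma$, and $X=X_\Sigma$ by Lemma~\ref{lunion}.

The second assertion follows from Lemma~\ref{llift} and Proposition~\ref{pfan}(1).
\end{proof}

\begin{corollary}\label{cone}
In any characteristic, every embedding of $T\times\GG_a$ is a toric variety whose acting torus contains $T$ and normalizes $\GG_a$.
\end{corollary}

\begin{proof}
Here $Y=\PP^1$. Let $\GG_m$ scale the coordinate of $\GG_a$. This action preserves the visible valuations and the spaces $H^0(L)$. So $\TT=T\times\GG_m$ acts on the algebras $R$ and on each $X_\Sigma$. It has an open orbit and normalizes $\GG_a$.
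\end{proof}

In this way we recover~\cite[Theorem~2]{AK}. The only color spans the distinguished ray of the Demazure root.

For commutative $\GG$, affine embeddings are the same as normal affine monoids with unit group $\GG$, see~\cite[Proposition~1]{Ri}. So the next corollary classifies the commutative normal affine monoids of corank two.

\begin{corollary}\label{caff}
The embedding $X_\Sigma$ is affine if and only if $\Sigma$ is the set of relevant faces of an admissible cone containing all colors. The cone may be taken to be generated by the colors and the rays of $\Sigma$.
\end{corollary}

\begin{proof}
If $\sigma$ contains all colors, then $L=0$ and $X_\sigma=\spec A(\sigma,1)$. Conversely, let $X_\Sigma$ be affine with boundary valuations $w_j$. They are visible by Proposition~\ref{pfan}(4). Let $\sigma$ be generated by the $\rho(w_j)$ and all colors. The ideal of the boundary contains some $\chi^m$. For ample $D$ and large $k$, the element $(km,D)$ is positive on all generators of $\sigma$. So $\sigma$ is admissible. By normality $\KK[X_\Sigma]=A(\sigma,1)$. Now apply Lemma~\ref{lunion} and Proposition~\ref{pfan}(1).
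\end{proof}

We illustrate the theorem over one series of bases. Let $\ell_1,\dots,\ell_k$, $k\ge2$, be pairwise non-proportional linear forms on $U=(\GG_a)^2$. Let $Y$ be the blow-up of $\PP^2$ at the points at infinity of the lines $\ell_i=0$. Denote by $E_0$ the strict transform of the line at infinity and by $E_1,\dots,E_k$ the exceptional curves. Then
$$
\kappa_0=(k-1)p_0-p_1-\dots-p_k,\qquad\kappa_i=p_i-p_0\quad(1\le i\le k).
$$

\begin{example}
Let $r=0$ and $k=2$. The zero cone, the rays through $p_1$ and $p_2$, and $\cone(p_1,p_2,\kappa_0)$ form a fan covering $\Omega$. The embedding is $\PP^1\times\PP^1$ with its four orbits. It is obtained from $Y$ by contracting $E_0$.
\end{example}

\begin{example}
Let $r=1$, and let $\chi$ and $n$ be dual generators of $M$ and $N$. The functions $z_0=\chi$, $z_1=x\chi$, $z_2=y\chi$, $z_3=\ell_1\cdots\ell_k\,\chi^{k-1}$ generate a $\GG$-stable algebra. Its spectrum is the normal hypersurface
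$$
z_0z_3=\ell_1(z_1,z_2)\cdots\ell_k(z_1,z_2).
$$
The boundary divisors are the planes $z_0=\ell_i(z_1,z_2)=0$, with vectors $n+p_i$. So this monoid is $X_\sigma$, where $\sigma$ is generated by $n+p_1,\dots,n+p_k$ and all colors. The relevant faces are the zero cone, the $k$ rays, $\cone(n+p_1,\dots,n+p_k,\kappa_0)$ and $\sigma$. The last two correspond to the punctured $z_3$-axis and the origin, and there are $k+3$ orbits in all. The class group has rank $k-1$. For a three-dimensional affine toric hypersurface the rank is at most one, so $X_\sigma$ is not toric for $k\ge3$.
\end{example}

\section{Groups of higher corank}\label{sec8}

From now on $s$ is arbitrary. We first show that the bound on the corank in Theorem~\ref{tmain} is sharp. For $s\ge3$, no finite supply of colors can make the fans on a given set of rays account for all embeddings.

\begin{theorem}\label{tsharp}
The following conditions on $\GG=T\times U$ are equivalent:
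\begin{itemize}
\item[(1)] the corank of $\GG$ is at most two;
\item[(2)] for each finite set $\mathcal B\subseteq\VVV$, only finitely many projective embeddings have all their boundary valuations in $\mathcal B$.
\end{itemize}
\end{theorem}

\begin{proof}
For $s=0$ condition (2) is clear from toric geometry. For $s=1,2$ it follows from Lemma~\ref{lbase} and Proposition~\ref{pproj}, since there are finitely many possible cones. Let $s\ge3$, and fix a three-dimensional quotient group $U'$ of $U$.

\smallskip
{\itshape Step 1.} There are coordinates $x_1,x_2,x_3$ on $U'$ with $u\cdot x_i-x_i\in\KK[x_1,\dots,x_{i-1}]$ for all $u\in U'$. Give them coprime weights $d_1,d_2,d_3$, chosen successively so large that $\deg(u\cdot x_i-x_i)\le d_i-2$ for all $u$. Then $\deg(u\cdot f-f)\le\deg f-2$ for all polynomials $f$, and hence for all rational functions. The weighted projective space $W=\PP(1,d_1,d_2,d_3)$ is an embedding of $U'$ with one boundary divisor $E$, whose valuation is $-\deg$. By the above inequality, a general point $q\in E$ is a smooth fixed point of $W$, and $U'$ acts trivially on its tangent space.

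Let $X_0$ be a projective embedding of $\GG$ such that $\GG\to U'$ extends to a morphism $X_0\to W$. It is flat over the generic point of $E$, so we may assume that it is flat over a neighborhood of $q$.

\smallskip
{\itshape Step 2.} Blow up $q$. The exceptional plane $\Pi$ is pointwise fixed. Next blow up the nine base points $q_i$ of a general pencil of cubics in $\Pi$. We get an embedding $\widetilde W$ of $U'$. Its fiber over $q$ consists of nine planes $P_i$ and the strict transform $S$ of $\Pi$. It is classical that $S$ contains infinitely many $(-1)$-curves, cf.~\cite[Example~1.8]{HT2}. Let $\mathcal C$ be the set of those different from the lines $S\cap P_i$. We claim that for each $C\in\mathcal C$ there is a morphism $\widetilde W\to W_C$ onto a projective embedding of $U'$ that contracts $C$ and no other curve.

Pull back to $S$ a very ample divisor from the surface obtained by contracting $C$. Its linear system consists of the plane curves of some degree $d$ with multiplicities at least $m_i>0$ at the $q_i$. So it is the restriction of $\Delta=-d\,\Pi-\sum m_iP_i$, where $\Pi$ now denotes the total transform. Substituting local parameters at $q$ into the equations of these plane curves, we get sections of $\Delta$ over a neighborhood of $q$ without common zeros on $S$. Every curve in $P_i$ meets $S$, so these sections have finitely many common zeros over $q$.

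Let $A$ be the pull-back of a sufficiently large Cartier multiple of $E$. Then $\Delta+A$ has finite base locus. By the theorem of Zariski and Fujita~\cite{Za}, \cite{Fu}, a divisor with finite base locus on a normal projective variety is semiample. So $\Delta+2A$ is semiample, and the curves on which it has degree zero lie over $q$. It is ample on each $P_i$, and on $S$ it is orthogonal only to $C$. The divisor is $U'$-stable, so its section ring defines the required $W_C$.

\smallskip
{\itshape Step 3.} Let $\widetilde X$ and $X_C$ be the normalizations of the closures of $\GG$ in $X_0\times\widetilde W$ and $X_0\times W_C$. These are projective embeddings with morphisms $\widetilde X\to X_C$. So the boundary valuations of every $X_C$ are among those of $\widetilde X$.

Fix $x\in X_0$ over $q$. By flatness, each component of $X_0\times_W\widetilde W$ that meets $\{x\}\times S$ dominates $\widetilde W$. As $\widetilde W\to W$ is birational, the only such component is the closure of $\GG$. Hence for each $C'\in\mathcal C$ some curve in $\widetilde X$ maps onto $\{x\}\times C'$. This curve is contracted in $X_C$ if and only if $C'=C$. So the embeddings $X_C$ are pairwise non-isomorphic, and (2) fails.
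\end{proof}

Finally, we find when the conclusion of~\cite{AK} holds for a complete embedding of arbitrary corank. The following lemma plays the role that a result of \'Swi\c ecicka~\cite{Sw} has in~\cite{AK}.

\begin{lemma}\label{lext}
Let $X$ be a complete embedding. If a connected linear algebraic group $H$ acts on the variety $\GG$ and preserves each boundary valuation of $X$, then the action extends to $X$.
\end{lemma}

\begin{proof}
Cover $X$ by quasi-projective $\GG$-stable open subsets $X_a$. The sections of a very ample divisor on $X_a$ supported on the boundary form an $H$-submodule of $\KK[\GG]$. A sufficiently large finite-dimensional submodule realizes $X_a$ as an open subset of a projective $H$-variety $X'_a$, compatibly with the action on $\GG$.

Let $x\in X_a'$ lie in $HX_a$. Since $X$ is complete, there is a point $y$ in some $X_b$ such that $(x,y)$ lies in the closure of the diagonal copy of $\GG$ in $X'_a\times X'_b$. This closure is $H$-stable. For general $t\in H$ we have $tx\in X_a$ and $ty\in X_b$, so these points coincide in the separated variety $X$. Thus $X'_a\dashrightarrow X'_b$ is a local isomorphism sending $tx$ to $ty$. By equivariance it is a local isomorphism sending $x$ to $y$. So $X$ is the union of the open $H$-varieties $HX_a$, and the actions on them agree.
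\end{proof}

A valuation is {\itshape monomial} in coordinates $z_1,\dots,z_s$ if its value on each polynomial is the minimum of its values on the monomials that occur.

\begin{theorem}\label{ttoric}
A complete embedding $X$ of $\GG=T\times U$ is toric if and only if there are coordinates $\KK[U]=\KK[z_1,\dots,z_s]$ in which the restrictions to $\KK(U)$ of all boundary valuations are monomial. Suppose moreover that the characteristic is zero and $U=(\GG_a)^s$. Then $X$ is toric with an acting torus that contains $T$ and normalizes $U$ if and only if the $z_i$ can be chosen linear.
\end{theorem}

\begin{proof}
Given such coordinates, let $T\times(\GG_m)^s$ act on $\GG$ by translations on $T$ and by scaling the $z_i$. It preserves the boundary valuations, so it acts on $X$ by Lemma~\ref{lext}, and $X$ is toric. If the $z_i$ are linear, this torus normalizes $U$.

Conversely, let $X$ be toric. Then $\aut(X)^0$ is a linear algebraic group having the acting torus as a maximal torus, see~\cite{De}, \cite{LL}. In the centralizer of $T$ take a Borel subgroup $B=\TT\ltimes B_u$ containing $\GG$. The torus $\TT$ contains $T$ and is maximal in $\aut(X)^0$, so it has an open orbit on $X$. The open orbit $O$ of the solvable group $T\times B_u$ is affine and contains $\GG$. The group $U$ has a dense orbit on the affine variety $O/T$. Orbits of unipotent groups on affine varieties are closed, so $O=\GG$. Since $T\times B_u$ is normal in $B$, the torus $\TT$ preserves $\GG$.

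It follows that $\TT$ acts on $\GG/T=U$ with an open orbit. So $U$ is a smooth affine toric variety without non-constant units, and it has coordinates $z_i$ that are eigenvectors with independent weights. The boundary divisors of $X$ are $\TT$-stable. Hence their valuations are monomial in the $z_i$, as in Lemma~\ref{lval}.

In the last assertion, let $\TT\supseteq T$ normalize $U$. Then $\TT$ preserves $\GG$ and acts on $\GG/T=U$ by affine transformations. So the eigenvectors $z_i$ can be taken of degree one. A translation makes them linear and does not change the invariant valuations.
\end{proof}

For $s=1$ every invariant valuation of $\KK(U)$ is a multiple of the degree, so the condition of Theorem~\ref{ttoric} always holds.

\end{document}
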